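\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\N{\mathcal{N}}
\def\G{\mathcal{G}}
\def\Hh{\mathcal{H}}
\def\I{\mathcal{I}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\T{\mathbf{T}}
\def\Sc{\mathcal{S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D Relativistic Vlasov-Maxwell to all orders]{Regularity of all orders and complete late time expansions for the $3D$ massive relativistic Vlasov-Maxwell system}
\author{Claude}
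\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $3D$ relativistic Vlasov-Maxwell system for data without compact support. The field may be large, and the distribution function is small only in a weighted supremum norm that involves no derivatives. We show that this single condition propagates regularity of every order, with the linear decay rates for the derivatives of the density and of the field. For smooth data we expand the current, the field and the distribution function to all orders in $1/t$ and $(\log t)/t$. The expansion of the field is uniform up to the light cone. The $H^k$ norm of the profile grows exactly like $(\log t)^k$. Smallness enters only through a pointwise bound on the field, and the results hold for every solution, of any size, that obeys this bound.
\end{abstract}

\tableofcontents

\section{Introduction}

A hot and rarefied plasma, in which collisions are negligible, is governed by the relativistic Vlasov-Maxwell system. For one species of particles, with the mass, the charge and the speed of light equal to one, the Cauchy problem is
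\be\label{rvm}
(\textup{RVM})\qquad\left\{\begin{array}{l}
\p_t f+\hat v\cdot\nabla_x f+(E+\hat v\times B)\cdot\nabla_v f=0,\\[2pt]
\p_t E=\nabla\times B-4\pi j,\quad \p_t B=-\nabla\times E,\quad \nabla\cdot E=4\pi\rho,\quad\nabla\cdot B=0,\\[2pt]
(f,E,B)|_{t=0}=(f_0,E_0,B_0),
\end{array}\right.
\ee
where $\jb{v}=\sqrt{1+|v|^2}$, $\hat v=v/\jb{v}$, $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$. We always assume that $f_0\geq0$ and that the data satisfy the two divergence constraints. We write
\[
F=(E,B),\qquad J=(\rho,j),\qquad K=E+\hat v\times B,\qquad g(t,z,v)=f(t,z+t\hat v,v),
\]
and we call $g$ the \textit{profile}.

For large compactly supported $f_0$, Glassey-Strauss \cite{GS86} reduced global regularity to a bound on the momentum support. The recent preprint \cite{OAI}, which we do not use, proves regularity on every finite time interval for such data. The long time behavior is understood mainly near vacuum. Glassey-Strauss \cite{GS87} treated small compactly supported data, and Schaeffer \cite{Sch} allowed unbounded momenta. All support assumptions were removed by Wang \cite{Wang} and Bigorgne \cite{Big1}. Theorem 1.1 of \cite{Wang}, which is our starting point, assumes that $200$ derivatives of $f_0$ and $F_0$ are small. It gives the linear decay rates for $180$ derivatives of the density and $10$ derivatives of the field, and it lets the high order energy grow like $t^\delta$.

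That theorem has since been improved in two directions. Wei-Yang \cite{WY} allowed a large field and asked only that $f_0$ itself be small. They obtained a global $C^1$ solution such that
\be\label{H}
|F(t,x)|\leq\frac{M}{(1+t+|x|)(1+|t-|x||)}
\ee
for some $M$, but no sharp decay of derivatives. Bigorgne \cite{Big2} also allowed a large field. He proved sharp decay of derivatives up to a fixed order, as well as modified scattering, assuming that the derivatives of $f_0$ are small. See \cite{PB,Bre} for modified scattering with compactly supported data.

Less is known about the terms beyond the leading one. For the Vlasov-Poisson system, expansions in powers of $1/t$ and $\log t$ are due to Bigorgne-Velozo Ruiz \cite{BV} and, for prescribed scattering data, to Schlue-Taylor \cite{ST}. For \eqref{rvm}, the closest work is that of Mattingly-Pankavich-Ben-Artzi \cite{MPB}, which concerns small compactly supported data. They record field estimates of every order with a logarithmic loss, and they find higher order profiles in a region $|x|\leq\gamma t$, $\gamma<1$, under charge cancellation conditions. They also point out that their method extends to expansions with logarithms when the cancellation fails.

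The goal of this paper is to show that the zeroth order bound \eqref{H} alone forces sharp decay of every order and a complete asymptotic expansion. No support assumption and no further smallness are needed.

\subsection{The issue of smallness at every order}
In the vector field method, the $k$-th derivatives of $F$ are bounded by those of $f$, and conversely. The force on a particle is of size $t^{-2}$ and a $v$-derivative costs a factor $t$, so this loop is borderline. It is closed by a smallness assumption that depends on $k$. Such an argument does not allow large derivatives, and it does not reach all orders for one given nonzero datum.

\subsection{The gain of one derivative and the null structure}
We break the loop with the second order decomposition of Glassey-Strauss \cite{GS86}, see also \cite{BGP}. Up to a logarithm, it bounds $k+1$ derivatives of $F$ by $k$ derivatives of velocity averages, plus a term that is linear in $\nabla^{k+1}F$. We treat this term by Gronwall's inequality in the \textit{retarded time} $u=t-|x|$, in which its coefficient is integrable.

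Large momenta cause a difficulty at first order. A fast particle stays near the light cone for a long time, and the direct bound on the derivative of the flow is exponential in a power of $|v|$. As in \cite{Wang,Big1,Big2}, a null structure prevents this. Here it takes the simple form \eqref{null}. Once the flow has a polynomial bound at first order, all further losses are polynomial in the initial position and momentum, and the decay of $f_0$ absorbs them.

\subsection{From weak expansions to strong expansions}
We expand each particle trajectory separately and never differentiate the expansion with respect to the initial point. This expands $J$ and $f$ in the sense of distributions. Interpolation with the bounds of all orders then shows that the coefficients are smooth and that the expansions hold in the Schwartz class $\Sc$.

\subsection{The main results of this paper}
For $N\geq2$, we define
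\be\label{norm}
\N_N:=\sum_{k\leq N}\big\|(\jb{x}\jb{v})^{20N+30}\nabla^k_{x,v}f_0\big\|_{L^\infty}+\sum_{k\leq N+1}\big\|\jb{x}^{2+k}\nabla^kF_0\big\|_{L^\infty}.
\ee

\begin{theorem}\label{thm1}
For every $M_0\geq1$ there is $\epsilon_0>0$, depending only on $M_0$, with the following property. Suppose that
\be\label{small}
\sum_{k\leq2}\jb{x}^{2+k}|\nabla^kF_0(x)|\leq M_0,\qquad f_0(x,v)\leq\epsilon_0(1+|x|+|v|)^{-10},
\ee
and that $\N_N<\infty$ for some $N\geq2$. Then \eqref{rvm} has a global solution. For $k\leq N-1$ and every integer $p\geq1$, it satisfies
\begin{align}
\Big|\nabla_x^k\int_{\R^3}f^p(t,x,v)\,dv\Big|&\lesssim_p\frac{\N_N^p}{(1+t+|x|)^{3+k}},\label{decayrho}\\
|\nabla_x^kF(t,x)|&\lesssim\frac{\N_N}{(1+t+|x|)(1+|t-|x||)^{1+k}}.\label{decayF}
\end{align}
Moreover, for $k\leq N$,
\be\label{growth}
\big\|(\jb{z}\jb{v})^{2N}\nabla_{z,v}^kg(t)\big\|_{L^\infty}\lesssim\N_N\log^C(2+t).
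\ee
The constants depend only on $N$, $M_0$ and an upper bound for $\N_N$.
\end{theorem}

We say that a function $w$ of $t\geq1$ has an \textit{expansion of order $n$} in a given space if
\be\label{expdef}
w(t)=\sum_{0\leq l\leq i<n}\frac{(\log t)^l}{t^i}\,w_{i,l}+O(t^{-n+\delta})\qquad\text{for every }\delta>0
\ee
in that space. The sum is a polynomial in $1/t$ and $(\log t)/t$, and its coefficients are unique. We call $F_0$ \textit{classical} if it is smooth and there are smooth functions $H_i$ on $\R^3\setminus\{0\}$, homogeneous of degree $-2-i$, such that
\[
\Big|\nabla^k\Big(F_0-\sum_{i<n}H_i\Big)\Big|\lesssim_{n,k}|x|^{-2-n-k}\qquad\text{for }|x|\geq1\text{ and all }n,k\geq0.
\]
An example is the Coulomb field of a Schwartz density plus any divergence free Schwartz field.

\begin{theorem}\label{thm2}
Suppose that \eqref{small} holds, that $0\not\equiv f_0\in\Sc(\R^6)$, and that $F_0$ is classical. Then the solution is smooth and has the following properties.
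\begin{enumerate}
\item[(i)] The function $t^3J(t,t\xi)$ has expansions of every order in $\Sc(\R^3_\xi)$. The coefficients $J_{i,l}=(\rho_{i,l},j_{i,l})$ are supported in $|\xi|\leq1$.
\item[(ii)] There are smooth functions $F_{i,l}=(E_{i,l},B_{i,l})$ on $|\xi|<1$ such that, for all $n,k\geq0$ and $\delta>0$,
\be\label{expF}
\Big|\nabla_x^k\Big[F(t,x)-\sum_{0\leq l\leq i<n}\frac{(\log t)^l}{t^{2+i}}F_{i,l}\Big(\frac xt\Big)\Big]\Big|\lesssim\frac1{t\,(t-|x|)^{1+n+k-\delta}}\qquad\text{if }t-|x|\geq1.
\ee
\item[(iii)] Let $c(\xi):=-\sqrt{1-|\xi|^2}\,\big(E_{0,0}+\xi\times B_{0,0}-(\xi\cdot E_{0,0})\xi\big)$. Then $f(t,z+t\hat v+c(\hat v)\log t,v)$ has expansions of every order in $\Sc(\R^6_{z,v})$.
\item[(iv)] Let $Q:=\rho_{0,0}$. The leading logarithms are given by
\be\label{leading}
J_{n,n}=(-1)^n\sum_{|\alpha|=n}\frac1{\alpha!}\,\p_\xi^\alpha\big(c^\alpha Q\,(1,\xi)\big),
\ee
and $\rho_{n,n}\not\equiv0$ for every even $n$. For all $k\geq0$ and $1\leq p\leq\infty$, we have
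\be\label{exact}
\|\nabla^k_{z,v}g(t)\|_{L^p}\sim(\log t)^k\qquad\text{for large }t.
\ee
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
The assumption \eqref{small} can be replaced by \eqref{H}. More precisely, consider any global solution satisfying \eqref{H} for some $M$. If it is of class $C^N$ and $\N_N<\infty$, then \eqref{decayrho}--\eqref{growth} hold, with $M$ in place of $M_0$. If it is smooth, $0\not\equiv f_0\in\Sc(\R^6)$ and $F_0$ is classical, then \textup{(i)--(iv)} hold.
\end{theorem}

\begin{remark}
The nonnegative data of \cite[Theorem 1.1]{Wang} satisfy $\N_{190}\lesssim\epsilon_0$. For $f_0$ this is the Sobolev embedding. For $F_0$, summing dyadic pieces shows that the $X_n$-norms used there bound $\jb{x}^2|\Gamma^\alpha F_0|$ for $|\alpha|\leq197$, where $\Gamma$ ranges over translations, rotations and scaling. For those data, Theorem \ref{thm1} raises the numbers $180$ and $10$ to $189$ and bounds the profile by a power of $\log t$.
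\end{remark}

\begin{remark}
We do not prove that \eqref{H} holds for all large data. Theorem \ref{thm3} reduces the complete description of large solutions to that one estimate. For the Vlasov-Poisson system, a conditional modified scattering theorem is due to Pankavich \cite{Pan}. We also do not prove \eqref{decayrho} and \eqref{decayF} at the top order $k=N$, and the weight in \eqref{norm} is larger than the one in \cite{Big2}.
\end{remark}

The remaining sections are arranged as follows.
\begin{enumerate}
\item[$\bullet$] Section \ref{prelim} fixes the notation, states the two results that we quote, and estimates cone integrals, characteristics and velocity averages.
\item[$\bullet$] Section \ref{decomp} decomposes the field and its derivatives.
\item[$\bullet$] Section \ref{setup} sets up the induction and deduces Theorem \ref{thm1} from two propositions, which are proved in sections \ref{induction} and \ref{nolog}.
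\item[$\bullet$] Section \ref{expansions} proves Theorem \ref{thm2} and completes the proof of Theorem \ref{thm3}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

We write $\N=\N_N$, $q=20N+30$ and $\nabla=\nabla_x$. Implicit constants and exponents $C$ may depend on $N$, on the constant $M$ in \eqref{H} and on an upper bound for $\N$. They never depend on the time interval. We write $A\sim B$ if $A\lesssim B\lesssim A$. Let
\[
u=t-|x|,\qquad\tau_+=1+t+|x|,\qquad\tau_-=1+|u|,\qquad L=1+\log\tau_+,\qquad\omega=x/|x|,
\]
where $\omega$ is a fixed unit vector if $x=0$. For $e=(e_0,\vec e\,)\in\R^4$, let $\p_e=e_0\p_t+\vec e\cdot\nabla$. We call $e$ \textit{good} at $(t,x)$ if $e=(1,\omega)$, or if $e=(0,\vec e\,)$ with $\vec e\perp\omega$ and $|\vec e\,|=1$. The supremum of $|\p_eF|$ over the good vectors is denoted by $|\bar\p F|$.

We quote the following two results.

\begin{lemma}[{\cite[Theorem 1]{WY}}]\label{WYlemma}
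For $M_0\geq1$ there is $\epsilon_0>0$ such that all data $f_0\in C^1$, $F_0\in C^2$ satisfying \eqref{small} launch a global $C^1$ solution of \eqref{rvm}, which obeys \eqref{H} with $M=CM_0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3.1]{LS}}]\label{LSlemma}
Let $D\geq3$ and $w_3=\jb{v}^{3/2}\log(1+\jb{v})$. If $F_0\in H^D$ and $w_3\nabla_{x,v}^kf_0\in L^2$ for $k\leq D$, then \eqref{rvm} has a unique local solution in this class. If its maximal time $T_*$ is finite, then
\[
\int_0^{T_*}\big(\|F(t)\|_{W^{2,\infty}}+\|w_3\nabla_{x,v}f(t)\|_{L^\infty_xL^2_v}\big)\,dt=\infty.
\]
\end{lemma}

Given $(t,x)$ and $|y|\leq t$, a prime denotes evaluation at the point $(t-|y|,x+y)$ of the backward light cone. We put $\theta=y/|y|$ and $\sigma_e=e_0+\vec e\cdot\theta$. The triangle inequality gives
\be\label{primes}
u'\leq u,\qquad\tau_-\leq\tau_+'\leq\tau_+,\qquad\tau_+'\geq\tau_+-2|y|.
\ee
Estimates like the following go back to \cite{GS87}.

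\begin{lemma}\label{conelemma}
Let $b>2$, $0<\eta\leq1$ and $\phi\geq0$. Then
\be\label{cone0}
\int_{|y|\leq t}\frac{\phi(u')\,dy}{|y|(\tau_+')^b}\lesssim\frac1{\tau_+\tau_-^{b-2}}\int_{-\infty}^u\phi(s)\,ds,\qquad
\int_{\mathbb S^2}\frac{d\theta}{\jb{x+t\theta}^b}\lesssim\frac1{\tau_+^2\tau_-^{b-2}},
\ee
\be\label{cone1}
\int_{|y|\leq t}\frac{dy}{|y|^i(\tau_+')^{b+1}}\lesssim\frac1{\tau_+^i\tau_-^{b-2}}\quad(i=1,2),\qquad
\int_{\eta/2\leq|y|\leq t}\frac{dy}{|y|^3(\tau_+')^{b+1}}\lesssim\frac{L\log(2/\eta)}{\tau_+^3\tau_-^{b-2}}.
\ee
Moreover, if $e$ is good at $(t,x)$, then
\be\label{angle}
|\sigma_e|\leq|\theta+\omega|\lesssim\tau_+'/\tau_+.
\ee
\end{lemma}

\begin{proof}
Let $r=|x|$. By continuity we may assume $t,r>0$. Since $\tau_+-\tau_-=2\min\{t,r\}$, we have
\be\label{elem}
\int_{\tau_-}^{\tau_+}w^{1-b}\,dw\lesssim\tau_-^{2-b}\Big(1-\frac{\tau_-}{\tau_+}\Big)\lesssim\frac{\min\{t,r\}}{\tau_+\tau_-^{b-2}}.
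\ee
With $\lambda=|x+y|$, the measure $dy/|y|$ becomes $2\pi r^{-1}\lambda\,d\lambda\,d|y|$. Passing to the variables $u'$ and $w=\tau_+'$, and using \eqref{primes} and $\lambda,|u'|\leq w$, we bound the first integral in \eqref{cone0} by
\[
\frac\pi r\int_{\tau_-}^{\tau_+}w^{1-b}\int_{|s|\leq w,\ s\leq u}\phi(s)\,ds\,dw.
\]
Now \eqref{elem} gives the first estimate in \eqref{cone0}. Taking $\phi=1$ and $b+1$ in place of $b$, it also gives \eqref{cone1} for $i=1$. For the kernels $|y|^{-2}$ and $|y|^{-3}$, we use the case $i=1$ where $|y|\geq\tau_+/4$, and $\tau_+'\geq\tau_+/2$ elsewhere. The spherical integral equals $\frac{2\pi}{tr}\int_{|t-r|}^{t+r}\lambda\jb{\lambda}^{-b}d\lambda$. Its bound follows from \eqref{elem} if $t+r\geq1$ and is trivial otherwise.

For a good vector, $\sigma_e=\vec e\cdot(\theta+\omega)$. The last bound in \eqref{angle} is trivial if $\tau_+'\geq\tau_+/4$. Otherwise $\tau_+\leq\tau_+'+|x|+|y|$ gives $\max\{|x|,|y|\}\gtrsim\tau_+$, and we use $|\theta+\omega|\leq2|x+y|/\max\{|x|,|y|\}$.
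\end{proof}

From now on, except in subsection \ref{proof1}, $(f,F)$ is a $C^N$ solution on $[0,T)$, $T\leq\infty$, with $\N<\infty$, which satisfies \eqref{H}. On compact sets of $(t,x)$, the derivatives of the characteristic flow are bounded uniformly in $v$. So the derivatives of $f$ of order at most $N$ are $O(\jb{v}^{-q})$ there. This justifies the differentiations under the integral sign and the integrations by parts in $v$ below.

For a characteristic $\dot X=\hat V$, $\dot V=K(t,X,V)$, we define
\[
\gamma:=\jb{V(0)},\qquad\Lambda:=\jb{X(0)}\jb{V(0)}.
\]
We also regard $\Lambda$ as a function of $(t,x,v)$, by taking the characteristic through this point. Both $u$ and $\tau_+$ are nondecreasing along characteristics. The conservation of the size of the momentum in the next lemma was observed in \cite{WY}.

\begin{lemma}\label{charlemma}
Along every characteristic we have
\be\label{char1}
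\jb{V}\sim\gamma,\qquad\int_0^T|F|\,dt\lesssim\gamma^{1/2},\qquad\dot u\gtrsim\gamma^{-2}+|\hat V-\omega|^2\quad\text{a.e.},
\ee
\be\label{char2}
\tau_+\lesssim\Lambda^2\tau_-,\qquad\tau_+\lesssim\Lambda(1+t),\qquad\jb{X-t\hat V}\lesssim\Lambda^2\log(2+t).
\ee
Moreover, $\tau_+\lesssim\Lambda$ wherever $|X|\geq2t$.
\end{lemma}

\begin{proof}
Almost everywhere, $\dot u=1-\hat V\cdot\omega=\frac12(\jb{V}^{-2}+|\hat V-\omega|^2)$. Let $P=\sup_{[0,t]}\jb{V}$. By \eqref{H}, H\"older's inequality and $\dot u\geq1/(2P^2)$,
\[
\int_0^t|F|\,ds\lesssim\Big(\int_0^t(1+s)^{-4/3}ds\Big)^{3/4}\Big(\int_0^t\tau_-^{-4}ds\Big)^{1/4}\lesssim P^{1/2}.
\]
Hence $P\leq\jb{V(s)}+CP^{1/2}$, and so $P\lesssim\jb{V(s)}$, for every $s\leq t$. This proves \eqref{char1}. It follows that $t\lesssim\gamma^2(u+|X(0)|)$. Together with $\tau_+\leq1+2t+|X(0)|$, this gives the first two bounds in \eqref{char2}. The third follows from $|\frac d{dt}(X-t\hat V)|\lesssim t|F|\lesssim\Lambda^2/(1+t)$. The last claim follows from $|X(0)|\geq|X|-t$.
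\end{proof}

Let $\mathfrak M$ be the set of functions $m(v)$ with $|\nabla_v^im|\leq\jb{v}^{8+i}$ for $i\leq N$. We define
\[
\rho_m:=\int_{\R^3}m(v)f\,dv,\qquad R_k(t,x):=\sup_{m\in\mathfrak M}|\nabla^k\rho_m(t,x)|.
\]
When derivatives of $g$ are compared with functions of $(t,x,v)$, they are evaluated at $(t,x-t\hat v,v)$.

\begin{lemma}\label{avlemma}
Let $k\leq N$ and fix $(t,x)$. If $|\nabla^i_{z,v}g|\leq A\Lambda^{14i-q}$ for all $v$ and all $i\leq k$, then
\be\label{av}
R_k\lesssim AL^3\,\tau_+^{-3-k}(\tau_-/\tau_+)^{N+1}.
\ee
If $|x|\geq2t$, the right hand side can be multiplied by $\tau_+^{-1}$.
\end{lemma}

\begin{proof}
If $t\leq1$, then $\Lambda\gtrsim\tau_++\jb{v}$ and $\tau_-\sim\tau_+$. So $R_k\lesssim A\int\Lambda^{14k+8-q}dv\lesssim A\tau_+^{-4-k}$.

Let $t\geq1$. We use the variable $\xi=\hat v$, for which $dv=\jb{v}^5d\xi$ and $|\nabla_\xi^iv|\lesssim\jb{v}^{3i}$ for $i\geq1$. Put $\psi(z,\xi)=\jb{v}^5m(v)g(t,z,v)$. Then $\rho_m=\int_{|\xi|<1}\psi(x-t\xi,\xi)\,d\xi$ and $|\nabla_\xi^k\psi|\lesssim A\Lambda^{17k+13-q}$. Integrating by parts in $\xi$, with no boundary terms, we get
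\[
\nabla^k\rho_m=t^{-k}\int_{|\xi|<1}(\nabla_\xi^k\psi)(x-t\xi,\xi)\,d\xi.
\]
By \eqref{char2},
\[
\int_{|\xi|<1}\Lambda^{-8}d\xi\lesssim\int_{\R^3}\min\{1,L^4|x-t\xi|^{-4}\}\,d\xi\lesssim t^{-3}L^3.
\]
By Lemma \ref{charlemma}, replacing $t^{-3-k}$ by $\tau_+^{-3-k}$ costs $\Lambda^{3+k}$, the factor $(\tau_-/\tau_+)^{N+1}$ costs $\Lambda^{2N+2}$, and the last claim costs $\Lambda$. The total power needed is $18k+2N+27\leq q$.
\end{proof}

\section{The decomposition of the electromagnetic field}\label{decomp}

In this section we recall the Glassey-Strauss decomposition \cite{GS86}, keeping track of the direction of differentiation. Let $\T=\p_t+\hat v\cdot\nabla$ and $b_e=\sigma_e/(1+\hat v\cdot\theta)$. For a kernel $a(y,v)$, we define
\[
\C[a,h]:=\int_{|y|\leq t}\int_{\R^3}a\,h(t-|y|,x+y,v)\,dv\,dy,\qquad
\D[a,h]:=\int_{|y|=t}\int_{\R^3}a\,h(0,x+y,v)\,dv\,dS_y.
\]

\begin{lemma}\label{exlemma}
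We have $\p_e\C[a,h]=\C[a,\p_eh]+e_0\D[a,h]$. If $|a|+|y||\nabla_ya|=O(|y|^{-1})$ as $y\to0$, then also
\be\label{exchange}
\p_e\C[a,h]=\C[ab_e,\T h]+\D[ab_e,h]-\C\big[\nabla_y\cdot\big(a(\vec e-b_e\hat v)\big),h\big].
\ee
\end{lemma}

\begin{proof}
The first formula is clear. Since $\nabla_y(h')=(\nabla h-\theta\p_th)'$, we have
\[
(\p_eh)'=b_e(\T h)'+(\vec e-b_e\hat v)\cdot\nabla_y(h').
\]
Integrate the last term by parts in $y$. The terms on $|y|=t$ add up to $\D[ab_e,h]$, because $e_0+\theta\cdot(\vec e-b_e\hat v)=b_e$.
\end{proof}

Let $\mathfrak K_{i,n}$ be the class of kernels $|y|^{-i}(1+\hat v\cdot\theta)^{-n}P(\theta,\hat v,\jb{v}^{-1})$, where $P$ is a polynomial. Then $\nabla_y\mathfrak K_{i,n}\subset\mathfrak K_{i+1,n+1}$ and $\nabla_v\mathfrak K_{i,n}\subset\jb{v}^{-1}\mathfrak K_{i,n+1}$. Since $1+\hat v\cdot\theta\geq\frac12\jb{v}^{-2}$, we have
\be\label{kernel}
a\in\mathfrak K_{i,n},\ n\leq4\quad\Longrightarrow\quad|y|^ia(y,\cdot)\in C\,\mathfrak M\quad\text{uniformly in }y.
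\ee
Below we suppress finite sums and component indices.

\begin{lemma}\label{GSlemma}
There are kernels $a_1\in\mathfrak K_{1,2}$ and $a_2\in\mathfrak K_{2,2}$ such that
\be\label{GS}
F=F^{\rm in}+\C[a_2,f]+\C[a_1,Ff],
\ee
where
\be\label{data}
|\nabla^kF^{\rm in}|\lesssim\N\tau_+^{-1}\tau_-^{-1-k}\quad(k\leq N),\qquad|\bar\p F^{\rm in}|\lesssim\N\tau_+^{-2}\tau_-^{-1}.
\ee
\end{lemma}

\begin{proof}
Maxwell's equations give $(\p_t^2-\Delta)F=4\pi\mathsf DJ$, where $\mathsf DJ:=(-\nabla\rho-\p_tj,\nabla\times j)$. By Kirchhoff's formula,
\be\label{kirch}
F=\frac1{4\pi}\int_{\mathbb S^2}\big[F_0+t\theta\cdot\nabla F_0+t\,\p_tF(0)\big](x+t\theta)\,d\theta+\int_{|y|\leq t}\frac{(\mathsf DJ)'}{|y|}\,dy,
\ee
with $\p_tF(0)=(\nabla\times B_0-4\pi j(0),-\nabla\times E_0)$. The last integral is a sum of terms $\C[a,\p_ef]$ with $a\in\mathfrak K_{1,0}$. We apply Lemma \ref{exlemma}, use $\T f=-\nabla_v\cdot(Kf)$, and integrate by parts in $v$. This gives \eqref{GS} with
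\[
F^{\rm in}=\frac1{4\pi}\int_{\mathbb S^2}F_0(x+t\theta)\,d\theta+t\int_{\mathbb S^2}\psi(\theta,x+t\theta)\,d\theta.
\]
Here $\psi(\theta,w)$ is built from $\nabla F_0(w)$ and velocity averages of $f_0(w,\cdot)$. It satisfies $|\nabla_\theta^l\nabla_w^k\psi|\lesssim\N\jb{w}^{-3-k}$ for $l\leq1$ and $k\leq N$. The first bound in \eqref{data} follows from \eqref{cone0}, after using $\jb{x+t\theta}\lesssim\tau_+$ once in the term with $F_0$.

Let $e$ be good. We claim that $|\p_eF^{\rm in}|\lesssim\N\int_{\mathbb S^2}\jb{x+t\theta}^{-3}d\theta$, which suffices by \eqref{cone0}. The only term for which this is not immediate is $t\int(\vec e+e_0\theta)\cdot\nabla_w\psi\,d\theta$. Write $\vec e+e_0\theta=\sigma_e\theta+\vec e_\perp$, where $\vec e_\perp$ is the projection of $\vec e$ on $\theta^\perp$. For the first part, \eqref{angle} gives $t|\sigma_e|\lesssim\jb{x+t\theta}$. For the second part,
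\[
t\,\vec e_\perp\cdot\nabla_w\psi=\vec e_\perp\cdot\nabla_\theta\big[\psi(\theta,x+t\theta)\big]-\vec e_\perp\cdot(\nabla_\theta\psi),
\]
and we integrate by parts on the sphere.
\end{proof}

To estimate derivatives, we define
\[
S_k:=\sum_{i\leq k}|\nabla^iF|R_{k-i},\qquad
U_k:=\sum_{i\leq k}\Big(|\nabla^{i+1}F|+R_i+\sum_{l\leq i}|\nabla^lF||\nabla^{i-l}F|\Big)R_{k-i}.
\]

\begin{lemma}\label{masterlemma}
Let $\p^\alpha$ be a spatial derivative of order $k\leq N-1$, and let $0<\eta\leq1$. Suppose that either
\begin{enumerate}
\item[(a)] $e$ is a spatial unit vector and $\mathsf d=\tau_+^{-1}\tau_-^{-2-k}$, or
\item[(b)] $k=0$, $e$ is good at $(t,x)$ and $\mathsf d=\tau_+^{-2}\tau_-^{-1}$.
\end{enumerate}
Then
\be\label{master}
|\p_e\p^\alpha F|\lesssim\N\mathsf d+\eta\,\mathsf n+\int_{\eta/2\leq|y|\leq t}\frac{R_k'}{|y|^3}\,dy+\int_{|y|\leq t}\frac{S_k'}{|y|^2}\,dy+\int_{|y|\leq t}\frac{|\sigma_e|U_k'}{|y|}\,dy,
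\ee
where $\mathsf n$ is the supremum of $|(\p_e\p^\alpha\rho_m)'|$ over $m\in\mathfrak M$ and $|y|\leq\min\{1,t\}$.
\end{lemma}

\begin{proof}
Apply $\p^\alpha$ to \eqref{GS}. It falls on $F^{\rm in}$, $f$ and $Ff$. Split $a_2=\chi a_2+(1-\chi)a_2$, where $\chi$ is a smooth cutoff at scale $\eta$, equal to one for $|y|\leq\eta/2$ and to zero for $|y|\geq\eta$. Now apply $\p_e$. We use the first formula of Lemma \ref{exlemma} for $\chi a_2$, and \eqref{exchange} for $(1-\chi)a_2$ and $a_1$. By \eqref{kernel}, the resulting terms are estimated as follows.

\noindent$\bullet$\quad The term $\C[\chi a_2,\p_e\p^\alpha f]$ is $O(\eta\,\mathsf n)$.

\noindent$\bullet$\quad The last term of \eqref{exchange} gives the integral of $R_k'$ for the kernel $(1-\chi)a_2$, and that of $S_k'$ for the kernel $a_1$.

\noindent$\bullet$\quad For the first term of \eqref{exchange}, we use
\[
\T f=-\nabla_v\cdot(Kf),\qquad\T(Ff)=(\T F)f-F\,\nabla_v\cdot(Kf),
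\]
and integrate by parts in $v$. For $(1-\chi)a_2$ this gives the integral of $S_k'$. For $a_1$ the new kernels lie in $\sigma_e\mathfrak K_{1,4}$, because $\sigma_e$ does not depend on $v$. Maxwell's equations give $|\nabla^i\T F|\lesssim|\nabla^{i+1}F|+R_i$, so we obtain the integral of $|\sigma_e|U_k'$.

\noindent$\bullet$\quad The terms $\D$ are bounded by $\N\int_{\mathbb S^2}(1+t|\sigma_e|)\jb{x+t\theta}^{-q}d\theta$. This is $O(\N\mathsf d)$ by \eqref{cone0} and \eqref{angle}. The contribution of $F^{\rm in}$ is $O(\N\mathsf d)$ by \eqref{data}.
\end{proof}

\section{Set-up of the induction}\label{setup}

\subsection{The a priori estimates}

\begin{definition}
For $k\leq N$, we say that $(P_k)$ holds if, on $[0,T)$ and for all $i\leq k$,
\be\label{Pk}
|\nabla^iF|\lesssim L^C\tau_+^{-1}\tau_-^{-1-i},\qquad|\nabla^i_{z,v}g|\lesssim\N L^C\Lambda^{14i-q}.
\ee
\end{definition}

Property $(P_0)$ follows from \eqref{H}, since $f$ is constant along characteristics. By Lemma \ref{avlemma}, $(P_k)$ implies
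\be\label{Rk}
R_i\lesssim\N L^C\tau_+^{-3-i}(\tau_-/\tau_+)^{N+1}\qquad(i\leq k).
\ee
The last factor converts every negative power of $\tau_-$ in $S_k$ and $U_k$ into the same power of $\tau_+$. So for $k\leq N-1$, $(P_k)$ gives $S_k\lesssim\N L^C\tau_+^{-5-k}$, and all the terms of $U_k$ other than $|\nabla^{k+1}F|R_0$ are $O(\N L^C\tau_+^{-6-k})$. Absorbing the logarithms, we have
\be\label{SU}
S_k\lesssim\N\tau_+^{-4-k},\qquad U_k\lesssim|\nabla^{k+1}F|R_0+\N\tau_+^{-5-k},\qquad R_0\lesssim\N\tau_+^{-3-k}\tau_-^{k+1/4}.
\ee

\begin{proposition}\label{prop1}
If $k\leq N-1$ and $(P_k)$ holds, then $(P_{k+1})$ holds.
\end{proposition}
\begin{proof}
See section \ref{induction}.
\end{proof}

\begin{proposition}\label{prop2}
If $(P_N)$ holds, then \eqref{decayrho}, \eqref{decayF} and \eqref{growth} hold on $[0,T)$.
\end{proposition}
\begin{proof}
See section \ref{nolog}.
\end{proof}

These two propositions prove the first assertion of Theorem \ref{thm3}.

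\subsection{Proof of Theorem \ref{thm1}}\label{proof1}
Suppose first that the data belong to the class of Lemma \ref{LSlemma} for every $D$. Let $D\geq N+5$, and let $(f,F)$ be the solution given by that lemma, with maximal time $T_*$. It is of class $C^N$. Let $(\tilde f,\tilde F)$ be the solution of Lemma \ref{WYlemma}. On compact subintervals of $[0,T_*)$, both fields are bounded in $L^2\cap L^\infty$, and $w_3\nabla_vf$ is bounded in $L^\infty_xL^2_v$. Since $w_3^{-1}\in L^2(\R^3)$, the $L^2$ energy estimate for the difference gives
\[
\frac d{dt}\big(\|F-\tilde F\|_{L^2}^2+\|w_3(f-\tilde f)\|_{L^2}^2\big)\leq C(t)\big(\|F-\tilde F\|_{L^2}^2+\|w_3(f-\tilde f)\|_{L^2}^2\big),
\]
with $C(t)$ locally bounded. So the two solutions coincide, and \eqref{H} holds on $[0,T_*)$. By Propositions \ref{prop1} and \ref{prop2}, $(P_N)$ and \eqref{growth} hold on $[0,T_*)$. As $N\geq2$, the integrand in Lemma \ref{LSlemma} is bounded on bounded time intervals. Hence $T_*=\infty$. Since $D$ is arbitrary, the solution is smooth.

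For general data, we mollify $F_0$ in $x$, and $f_0$ in $x$ and $v$, with the same kernel in $x$. This preserves the constraints. It changes $\N$ by a bounded factor and the constants in \eqref{small} by an absolute factor, which we take into account in the choice of $\epsilon_0$. The mollified data are covered by the previous paragraph, with uniform estimates. By the Arzel\`a-Ascoli theorem and the equations, a subsequence of the solutions converges locally in $C^1$ to a solution with the given data. The estimates pass to the limit, the derivatives of order $N$ being understood in $L^\infty$.\qed

\section{Proof of Proposition \ref{prop1}}\label{induction}

\subsection{Reduction to the choice of the cutoff radius}\label{reduction}
Fix a compact set $\Omega=\{0\leq t\leq T_1,\ t+|x|\leq T_2\}$ with $T_1<T$. No constant will depend on $\Omega$. For each $\bar u$, the set $\Omega_{\bar u}=\Omega\cap\{u\leq\bar u\}$ contains the backward cone of each of its points, and the past of each characteristic that ends in it. We define
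\[
\G(\bar u):=1+\begin{cases}
\sup_{\Omega_{\bar u}}\big(\tau_+\tau_-^{3/2}|\nabla F|+\tau_+^{7/4}\tau_-^{3/4}|\bar\p F|\big)&\text{if }k=0,\\[3pt]
\sup_{\Omega_{\bar u}}\tau_+\tau_-^{3/2+k}|\nabla^{k+1}F|&\text{if }k\geq1,
\end{cases}
\]
where the supremum over the empty set is zero, and
\[
\Hh(\bar u):=\int_{-\infty}^{\bar u}\frac{\G(s)}{(1+|s|)^{5/4}}\,ds.
\]
The function $\G$ is bounded and nondecreasing.

Let $(t,x)\in\Omega$. By \eqref{Rk}, \eqref{SU} and $\tau_+'\leq\tau_+$, on the backward cone we have
\[
R_k'\lesssim\frac{\N L^C\tau_+}{(\tau_+')^{4+k}},\qquad S_k'\lesssim\frac{\N}{(\tau_+')^{4+k}},\qquad
U_k'\lesssim\frac{\N\,\G(u')}{(\tau_+')^{4+k}(\tau_-')^{5/4}}+\frac{\N}{(\tau_+')^{5+k}}.
\]
We insert these bounds in \eqref{master} and use Lemma \ref{conelemma}. Case (a) gives
\be\label{red1}
|\nabla^{k+1}F|\lesssim\N\frac{1+\Hh(u)}{\tau_+\tau_-^{2+k}}+\N\frac{L^C\log(2/\eta)}{\tau_+^2\tau_-^{1+k}}+\eta\,\mathsf n.
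\ee
In case (b), \eqref{angle} supplies the factor $\tau_+'/\tau_+$ in front of $U_0'$, and we get
\be\label{red2}
|\bar\p F|\lesssim\N\frac{\Hh(u)+L^C\log(2/\eta)}{\tau_+^2\tau_-}+\eta\,\mathsf n.
\ee
Here $\mathsf n$ is maximized over the relevant $e$ and $\alpha$.

In the next two subsections we show that, at each point of $\Omega$, there is $\eta\in(0,1]$ such that
\be\label{choice}
\eta\,\mathsf n\lesssim\N\tau_+^{-3-k},\qquad\log(2/\eta)\lesssim L+\kappa\,\G(u)+\kappa^{-1}(1+\Hh(u)),
\ee
uniformly in $\kappa\in(0,1)$. Assume this for now. After multiplication by the weights in $\G$, each factor $L^C$ in \eqref{red1} and \eqref{red2} is accompanied by at least $\tau_+^{-1/4}$. Therefore
\[
\G(\bar u)\lesssim\kappa\,\G(\bar u)+\kappa^{-1}(1+\Hh(\bar u)).
\]
We fix $\kappa$ small and absorb the first term. Since $(1+|s|)^{-5/4}$ is integrable on $\R$, Gronwall's inequality gives $\G\lesssim1$. Then \eqref{red1} and \eqref{choice} give
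\be\label{Fk1}
|\nabla^{k+1}F|\lesssim L^C\tau_+^{-1}\tau_-^{-2-k},
\ee
which is the first half of $(P_{k+1})$. It remains to prove \eqref{choice} and the bound on $\nabla^{k+1}g$.

\subsection{The first order derivatives}
Let $k=0$. We claim that
\be\label{null}
|\nabla_xK|\lesssim|\hat v-\omega||\nabla F|+|\bar\p F|+|j|.
\ee
Up to the first term on the right, we may replace $\hat v$ by $\omega$. The derivatives orthogonal to $\omega$ are good. For $\p_r=\omega\cdot\nabla$, Amp\`ere's law gives
\[
\p_rE+\omega\times\p_rB=\p_rE+\nabla\times B+O(|\bar\p F|)=(\p_t+\p_r)E+4\pi j+O(|\bar\p F|).
\]
This proves \eqref{null}.

Let $\I(\bar u)$ be the supremum of $\int_0^t\gamma^{-1}(1+s)|\nabla_xK|\,ds$ over the characteristics with $(t,X(t))\in\Omega_{\bar u}$. By \eqref{null}, \eqref{Rk} and \eqref{char1}, the integrand is bounded by a constant times
\[
\G(u)\Big(\frac{|\hat V-\omega|}{\gamma\,\tau_-^{3/2}}+\frac1{\gamma\,\tau_+^{3/4}\tau_-^{3/4}}\Big)+\frac1{\tau_+^{3/2}}
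\lesssim\G(u)\Big(\frac{\dot u}{\kappa\,\tau_-^{3/2}}+\frac\kappa{\tau_+^{3/2}}\Big)+\frac1{\tau_+^{3/2}}.
\]
Integrating, we obtain a bound that is uniform in the momentum:
\be\label{Ibound}
\I(\bar u)\lesssim1+\kappa\,\G(\bar u)+\kappa^{-1}\Hh(\bar u).
\ee

Let $h$ be any $C^1$ solution of the Vlasov equation in the field $F$. Along a characteristic, $\mathsf p=\nabla_xh$ and $\mathsf q=\nabla_vh$ satisfy
\[
\dot{\mathsf p}=-(\nabla_xK)^\top\mathsf q,\qquad\dot{\mathsf q}=-(D\hat v)\,\mathsf p-(\nabla_vK)^\top\mathsf q,
\]
where $|D\hat v|\lesssim\gamma^{-1}$, $|D^2\hat v|\lesssim\gamma^{-2}$ and $|\nabla_vK|\lesssim\gamma^{-1}|F|$. The gradient of the profile of $h$ is $(\mathsf p,\mathsf w)$, where $\mathsf w=\mathsf q+t(D\hat v)\mathsf p$. Suppose that $|\mathsf p(s)|+|\mathsf w(s)|\leq1$ at some time $s$, so that $|\mathsf q(s)|\lesssim1+s$. For $t\geq s$, let $Y(t)=\gamma+\sup_{[s,t]}|\mathsf p|$. By \eqref{char1}, $\int|\nabla_vK|\,dt\lesssim1$. So the second equation gives $|\mathsf q(t)|\lesssim\gamma^{-1}(1+t)Y(t)$. The first equation then gives
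\[
Y(t)\lesssim\gamma+\int_s^t\gamma^{-1}(1+\sigma)|\nabla_xK|\,Y(\sigma)\,d\sigma.
\]
Hence, if $(t,X(t))\in\Omega_{\bar u}$,
\be\label{pq}
|\mathsf p(t)|\lesssim\gamma\exp(C_0\I(\bar u)),\qquad|\mathsf q(t)|\lesssim(1+t)\exp(C_0\I(\bar u)).
\ee

We apply this to $h=f$ and $s=0$. The Vlasov equation and $(1+t)|K|\lesssim1$ then give $|\nabla f|+|\p_tf|\lesssim\N\Lambda^{1-q}\exp(C_0\I(\bar u))$ over $\Omega_{\bar u}$. So $\mathsf n\lesssim\N\exp(C_0\I(u))$. By \eqref{Ibound}, the choice $\eta=\tau_+^{-3}\exp(-C_0\I(u))$ satisfies \eqref{choice}.

Subsection \ref{reduction} now gives $\G\lesssim1$ and \eqref{Fk1} for $k=0$. In particular $\I\lesssim1$. By \eqref{pq} and \eqref{char2},
\[
|\dot{\mathsf w}|\lesssim\frac{|F|}\gamma|\mathsf q|+\frac{t|F|}{\gamma^2}|\mathsf p|+\frac t\gamma|\nabla F||\mathsf q|\lesssim\frac1{\tau_-}+\frac{L^C\tau_+}{\tau_-^2}\lesssim\frac{\Lambda^4L^C}{1+t}.
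\]
Thus $|\mathsf p(t)|+|\mathsf w(t)|\lesssim\Lambda^4L^C$. For $s\leq t$, let $\Phi_{s,t}$ be the characteristic flow in the variables $(z,v)$, from time $t$ back to time $s$. Its components are profiles of solutions $h$, whose gradients at time $s$ are unit vectors. Therefore
\be\label{flow1}
|D\Phi_{s,t}|\lesssim\Lambda^4L^C,
\ee
with $L$ evaluated at time $t$. Since $g(t)=f_0\circ\Phi_{0,t}$, this completes the proof of $(P_1)$.

\subsection{The high order derivatives}
Let $k\geq1$ and $n=k+1$.

\begin{lemma}\label{flowlemma}
Assume $(P_{n-1})$. Suppose that $|\nabla^nF|\leq A\tau_+^{-1}\tau_-^{-1-n}$, with $A\geq1$, along a characteristic up to time $t$. Then at its endpoint
\[
|\nabla^n_{z,v}g|\lesssim\N AL^C\Lambda^{14n-q}.
\]
\end{lemma}

\begin{proof}
We have $\p_s\Phi_{s,t}=\mathcal A(s,\Phi_{s,t})$, where $\mathcal A=(-s(D\hat v)K,K)$ and $K=K(s,z+s\hat v,v)$. Below, $L$ is evaluated at time $t$. By \eqref{Pk} and \eqref{char2}, along the characteristic,
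\[
|D^i_{z,v}\mathcal A|\lesssim\sum_{l\leq i}(1+s)^{1+l}|\nabla^lF|\lesssim\frac{L^C\Lambda^{2i+2}}{1+s}\qquad(i<n).
\]
For $i=n$ the same bound holds with an extra factor $A$. We claim that
\be\label{flowr}
|D^r\Phi_{s,t}|\lesssim L^C\Lambda^{14r-10}\qquad(1\leq r\leq n),
\ee
with an extra factor $A$ if $r=n$. The case $r=1$ is \eqref{flow1}. For $r\geq2$, we differentiate the equation $r$ times and use Duhamel's formula. Then $D^r\Phi_{s,t}$ is a finite sum of terms
\[
\int_s^tD\Phi_{s,\sigma}\,D^i\mathcal A(\sigma)\big(D^{r_1}\Phi_{\sigma,t},\dots,D^{r_i}\Phi_{\sigma,t}\big)\,d\sigma,\qquad i\geq2,\quad r_1+\dots+r_i=r,\quad r_l\geq1.
\]
By induction, the power of $\Lambda$ in such a term is
\[
4+(2i+2)+(14r-10i)\leq14r-10.
\]
The time integral costs one factor $L$. The factor $A$ appears only if $i=n$, and then only once. This proves \eqref{flowr}. The lemma follows from the chain rule for $g(t)=f_0\circ\Phi_{0,t}$.
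\end{proof}

Let $(t,x)\in\Omega$. Along the characteristics that end on its backward cone, Lemma \ref{flowlemma} applies with $A=\G(u)\tau_+^{1/2}$. Since $\tau_+'\sim\tau_+$ for $|y|\leq1$, Lemma \ref{avlemma} gives
\[
\mathsf n\lesssim\N\,\G(u)\,\tau_+^{1/2}L^C\tau_+^{-4-k}\lesssim\N\,\G(u)\,\tau_+^{-3-k}.
\]
So $\eta=1/\G(u)$ satisfies \eqref{choice}, because $\log(2\G)\leq\kappa\G+2/\kappa$. Hence \eqref{Fk1} holds. A second application of Lemma \ref{flowlemma}, with $A=CL^C$, completes the proof of $(P_{k+1})$.\qed

\section{Proof of Proposition \ref{prop2}}\label{nolog}

\noindent$\bullet$\quad\textit{The profile.} By Lemma \ref{charlemma}, $\jb{z}\jb{v}\lesssim\Lambda^3\log(2+t)$ and $L\lesssim\log(2+t)+\log\Lambda$. Since $q-14N=6N+30$, \eqref{growth} follows from \eqref{Pk}.

\smallskip
\noindent$\bullet$\quad\textit{The velocity averages.} Let $m\in\mathfrak M$ and $r(t,\xi)=t^3\rho_m(t,t\xi)$ for $t\geq1$. By \eqref{Rk}, $\|r(t)\|_{C^N}\lesssim\N\log^C(2+t)$. The flow preserves volume, so for a test function $\varphi$ we have
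\be\label{weak}
\int r(t,\xi)\varphi(\xi)\,d\xi=\iint m(V(t))\,\varphi\Big(\frac{X(t)}t\Big)f_0\,dx_0\,dv_0,
\ee
where $(x_0,v_0)$ is the initial point of $(X,V)$. By \eqref{H} and \eqref{char2},
\be\label{first}
|\dot V|\lesssim\frac{\Lambda^2}{t^2},\qquad\Big|\frac d{dt}\frac Xt\Big|=\frac{|X-t\hat V|}{t^2}\lesssim\frac{\Lambda^2\log(2+t)}{t^2}.
\ee
Hence, for $t\leq\tilde t\leq2t$, the difference $d=r(\tilde t)-r(t)$ satisfies
\[
\Big|\int d\,\varphi\,d\xi\Big|\lesssim\N t^{-1}\log(2+t)\|\varphi\|_{C^1}.
\]
We compare $d$ with its mollification at scale $\lambda=t^{-1/(N+4)}$. For $k\leq N-1$, this gives
\[
\|\nabla^kd\|_{L^\infty}\lesssim\lambda\|d\|_{C^N}+\lambda^{-4-k}\N t^{-1}\log(2+t)\lesssim\N t^{-1/(N+4)}\log^C(2+t).
\]
Summing over dyadic times, we get $\|r(t)\|_{C^{N-1}}\lesssim\N$. This proves
\be\label{sharpR}
R_k\lesssim\N\tau_+^{-3-k}\qquad(k\leq N-1)
\ee
for $t\geq1$ and $|x|\leq2t$. For $|x|\geq2t$, the additional factor in Lemma \ref{avlemma} absorbs the logarithms. The remaining region is bounded, and there \eqref{Rk} suffices.

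Once the field and the flow are controlled, this argument uses only the transport equation for $f$ and the norm of its data. So it applies to $f^p$, with $C_p\N^p$ in place of $\N$. This proves \eqref{decayrho}.

\smallskip
\noindent$\bullet$\quad\textit{The field.} Let $k\leq N-1$. We differentiate \eqref{GS} $k$ times and use \eqref{data}, \eqref{SU} and \eqref{sharpR}. Then
\[
|\nabla^kF|\lesssim\frac{\N}{\tau_+\tau_-^{1+k}}+\int_{|y|\leq t}\Big(\frac{R_k'}{|y|^2}+\frac{S_k'}{|y|}\Big)dy
\lesssim\frac{\N}{\tau_+\tau_-^{1+k}}+\N\int_{|y|\leq t}\Big(\frac{\tau_+}{|y|^2}+\frac1{|y|}\Big)\frac{dy}{(\tau_+')^{4+k}}.
\]
Now \eqref{cone1} gives \eqref{decayF}.\qed

\section{Proof of Theorem \ref{thm2}}\label{expansions}

By subsection \ref{proof1}, the solution in Theorem \ref{thm2} is smooth and satisfies \eqref{H}. We use nothing else about it, so this section also completes the proof of Theorem \ref{thm3}. Constants may now depend on the solution and on all the indices.

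\subsection{Bounds of all orders}
Since $\N_N<\infty$ for every $N$, Proposition \ref{prop1} gives
\be\label{gall}
|\nabla_{z,v}^kg|\lesssim L^C\Lambda^{-p}\qquad\text{for all }k,p.
\ee
Let $\zeta=\tau_-/\tau_+$ if $|x|<2t$, and $\zeta=1/\tau_+$ otherwise. For every smooth $m$ whose derivatives grow at most polynomially, and for all $a,k,p$, we have
\be\label{allorders}
|\p_t^a\nabla^k\rho_m|\lesssim L^C\tau_+^{-3-a-k}\zeta^p,\qquad|\p_t^a\nabla^kF|\lesssim L^C\tau_+^{-1}\tau_-^{-1-a-k}.
\ee
For $a=0$ this follows from \eqref{Pk}, \eqref{gall} and the proof of Lemma \ref{avlemma}. The general case follows by induction on $a$, from Maxwell's equations and
\[
\p_t\rho_m=-\nabla\cdot\rho_{m\hat v}+\int\nabla_vm\cdot Kf\,dv.
\]
Put $\mathsf J(t,\xi)=t^3J(t,t\xi)$. By \eqref{allorders}, every $(t\p_t)^a\mathsf J$ is $O(t^\delta)$ in $\Sc(\R^3)$ for every $\delta>0$.

\subsection{The interpolation lemma}
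On $\R^d$, let $\mathsf H=1+|y|^2-\Delta$ and $\|w\|_s=\|\mathsf H^{s/2}w\|_{L^2}$. These norms are log-convex in $s$ and define the topology of $\Sc$. For $s_0$ large, $\|\cdot\|_{s_0}$ controls the $C^n$ norm.

\begin{lemma}\label{interp}
Suppose that $w(t)=O(t^\delta)$ in $\Sc$ and that, for some $s_0\geq0$,
\[
\Big\|w(t)-\sum_{i<n}t^{-i}P_i(\log t)\Big\|_{-s_0}\lesssim t^{-n+\delta},
\]
both for every $\delta>0$. Here the $P_i$ are polynomials whose coefficients have finite $\|\cdot\|_{-s_0}$ norm. Then the coefficients belong to $\Sc$, and the remainder is $O(t^{-n+\delta})$ in $\Sc$ for every $\delta>0$. If in addition all $(t\p_t)^aw$ are $O(t^\delta)$ in $\Sc$, then all the $t\p_t$-derivatives of the remainder are $O(t^{-n+\delta})$ in $\Sc$.
\end{lemma}

\begin{proof}
It is enough to treat $n=1$, since we can then repeat the argument with $t(w-P_0(\log t))$. For dyadic $\mu\geq1$, let $\Pi_\mu$ be the spectral projection on $\mu\leq\mathsf H^{1/2}<2\mu$. Fix $s\geq1$ and put $t_\mu=\mu^{2(s+s_0)}$. For $t_\mu\leq t\leq3t_\mu$ and $\delta$ small enough,
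\[
\|\Pi_\mu P_0(\log t)\|_0\lesssim\mu^{-s}t^\delta+\mu^{s_0}t^{-1/2}\lesssim\mu^{1-s}.
\]
The coefficients of a polynomial of fixed degree are bounded by $(1+\log t_\mu)^C$ times its maximum on $[\log t_\mu,\log t_\mu+1]$. So each coefficient $w_l$ of $P_0$ satisfies $\|\Pi_\mu w_l\|_0\lesssim\mu^{2-s}$. As $s$ is arbitrary, $w_l\in\Sc$.

The remainder is now $O(t^\delta)$ in every norm $\|\cdot\|_s$, and $O(t^{-1+\delta})$ in $\|\cdot\|_{-s_0}$. Interpolating with a very high norm, we see that it is $O(t^{-1+\delta})$ in every norm. The last assertion follows in the same way from the interpolation inequality for derivatives in the variable $\log t$, on intervals of length one.
\end{proof}

\subsection{The expansions of the current and the field}
For $n\geq1$ we consider three statements.
\begin{enumerate}
\item[$(A_n)$] Along each characteristic, $V(t)$ and $X(t)/t$ have expansions of order $n$. The coefficients, and the constants in the remainders, are $O(\Lambda^C)$.
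\item[$(B_n)$] $\mathsf J$ has an expansion of order $n$ in $\Sc$, which can be differentiated by $t\p_t$. The coefficients are supported in $|\xi|\leq1$.
\item[$(C_n)$] The estimate \eqref{expF} holds for all $k$, and $|\nabla^kF_{i,l}(\xi)|\lesssim(1-|\xi|)^{-C}$ for $i<n$.
\end{enumerate}
By \eqref{first}, $V$ has a limit $v_\infty$, and $(A_1)$ holds with the constant terms $v_\infty$ and $\hat v_\infty$. The coefficients in $(A_n)$ are obtained by taking successive limits, so they are measurable functions of the initial point. By Taylor's formula, expansions of order $n$ are preserved by products and by composition with smooth functions.

\smallskip
\noindent$\bullet$\quad\textit{$(A_n)$ implies $(B_n)$.} As in \eqref{weak},
\be\label{weakJ}
\int\mathsf J\varphi\,d\xi=\iint(1,\hat V)\,\varphi(X/t)\,f_0\,dx_0\,dv_0.
\ee
We expand $\varphi$ at $\hat v_\infty$ and $\hat V$ at $v_\infty$. Since $\Lambda^Cf_0$ is integrable, \eqref{weakJ} has an expansion of order $n$ with remainder $O(t^{-n+\delta}\|\varphi\|_{C^n})$. The coefficients involve only the derivatives of $\varphi$ of order less than $n$ at the points $\hat v_\infty$. So they are distributions supported in the closed unit ball. Lemma \ref{interp} gives $(B_n)$.

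\smallskip
\noindent$\bullet$\quad\textit{$(B_n)$ implies $(C_n)$.} We use \eqref{kirch} at a point with $u\geq1$. On the sphere we have $|x+t\theta|\geq u$. Replacing $F_0$ by $H_i$, and $j(0)$ by zero, turns the spherical integral into $t^{-2-i}$ times a smooth function of $\xi=x/t$, whose derivatives are $O((1-|\xi|)^{-C})$. After we subtract these terms for $i<n$, the $k$-th derivatives of what remains are $O(\tau_+^{-1}\tau_-^{-1-n-k})$ by \eqref{cone0}.

For the cone integral, let $J^{(i)}=t^{-3-i}\sum_{l\leq i}(\log t)^lJ_{i,l}(x/t)$. Let $\chi(t)$ be smooth, equal to zero for $t\leq1/4$ and to one for $t\geq1/2$. By $(B_n)$ for $t\geq1$, and by \eqref{allorders} for $t\leq1$,
\[
\Big|\nabla^k\mathsf D\Big(J-\chi\sum_{i<n}J^{(i)}\Big)\Big|\lesssim\tau_+^{-4-n-k+\delta}\qquad(t\geq0).
\]
By \eqref{cone1}, the contribution of this difference obeys the bound in \eqref{expF}.

On the part of the backward cone that meets the support of $J^{(i)}$, we have $|x+y|\leq t-|y|$. Hence $t-|y|\geq u/2\geq1/2$ there, and the cutoff $\chi$ can be dropped. Write $\mathsf DJ^{(i)}=t^{-4-i}\sum_{l\leq i}(\log t)^lG_{i,l}(x/t)$, where the $G_{i,l}$ are smooth and supported in the closed unit ball. Rescaling $y$ by $t$, we find
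\[
\int_{|y|\leq t}\frac{(\mathsf DJ^{(i)})'}{|y|}\,dy=\frac1{t^{2+i}}\sum_{l\leq i}\int_{|y|<1}\frac{\big(\log t+\log(1-|y|)\big)^l}{|y|(1-|y|)^{4+i}}\,G_{i,l}\Big(\frac{\xi+y}{1-|y|}\Big)dy.
\]
The integrand vanishes unless $1-|y|\geq(1-|\xi|)/2$. So the right hand side is $t^{-2-i}$ times a polynomial in $\log t$ of degree at most $i$. Its coefficients are smooth in $|\xi|<1$, with derivatives $O((1-|\xi|)^{-C})$. This proves $(C_n)$.

\smallskip
\noindent$\bullet$\quad\textit{$(A_n)$ and $(C_n)$ imply $(A_{n+1})$.} By \eqref{char1}, there is a constant $C_1$ such that, for $t\geq C_1\Lambda^2$, we have $u\geq1$, and both $X/t$ and $\hat v_\infty$ lie in the ball $|\xi|\leq1-(C_1\Lambda^2)^{-1}$. On this ball, the derivatives of the $F_{i,l}$ are $O(\Lambda^C)$. So \eqref{expF} and Taylor's formula show that $t^2K(t,X,V)$ has an expansion of order $n$, with coefficients and constants $O(\Lambda^C)$. Its constant term is
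\[
K_\infty=E_{0,0}(\hat v_\infty)+\hat v_\infty\times B_{0,0}(\hat v_\infty).
\]
The expansion extends to $1\leq t\leq C_1\Lambda^2$, since all its terms, and $t^n$, are $O(\Lambda^C)$ there.

Integrating $\dot V=K$ from infinity, we see that $t(V-v_\infty)$ has an expansion of order $n$ with constant term $-K_\infty$. Hence $t(\hat V-\hat v_\infty)$ has one with constant term $-D\hat v(v_\infty)K_\infty=c(\hat v_\infty)$. Integrating $\dot X=\hat V$, we conclude that
\be\label{traj}
t(V-v_\infty)\quad\text{and}\quad X-t\hat v_\infty-c(\hat v_\infty)\log t\quad\text{have expansions of order }n,
\ee
with coefficients and constants $O(\Lambda^C)$. This implies $(A_{n+1})$.

\smallskip
By induction, the three statements and \eqref{traj} hold for every $n$. This proves (i) and (ii), the case $n=0$ of \eqref{expF} being \eqref{decayF}.

\subsection{The expansion of the distribution function}
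Let $h(t,z,v)=g(t,z+c(\hat v)\log t,v)$. By $(C_1)$, the derivatives of $v\mapsto c(\hat v)$ grow at most polynomially. At the point where $g$ is evaluated, Lemma \ref{charlemma} gives $\jb{z}+\jb{v}\lesssim\Lambda^C\log(2+t)$. So \eqref{gall} shows that $h(t)=O(t^\delta)$ in $\Sc(\R^6)$.

The change of variables that defines $h$ preserves volume. Hence
\[
\iint h\varphi\,dz\,dv=\iint\varphi(Z,V)f_0\,dx_0\,dv_0,\qquad Z:=X-t\hat V-c(\hat V)\log t.
\]
We write
\[
Z=\big[X-t\hat v_\infty-c(\hat v_\infty)\log t\big]-t(\hat V-\hat v_\infty)-\frac{\log t}t\cdot t\big(c(\hat V)-c(\hat v_\infty)\big).
\]
By \eqref{traj}, $Z$ has expansions of every order, with coefficients and constants $O(\Lambda^C)$. As for \eqref{weakJ}, Taylor's formula and Lemma \ref{interp} now prove (iii). We denote the limit of $h(t)$ by $f_\infty$.

\subsection{The logarithmic terms}
By \eqref{traj}, $X/t=\hat v_\infty+c(\hat v_\infty)(\log t)/t$ and $\hat V=\hat v_\infty$, up to monomials in $1/t$ and $(\log t)/t$ that contain the factor $1/t$. Such monomials do not contribute to the coefficient of $((\log t)/t)^n$. So \eqref{weakJ} gives
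\[
\int Q\varphi\,d\xi=\iint\varphi(\hat v_\infty)f_0\,dx_0\,dv_0,\qquad
\int J_{n,n}\varphi\,d\xi=\sum_{|\alpha|=n}\frac1{\alpha!}\int(1,\xi)\,c^\alpha\,\p^\alpha\varphi\,Q\,d\xi.
\]
This proves \eqref{leading}. It also shows that $Q\geq0$, that $Q\not\equiv0$, and that $Q(\hat v)=\jb{v}^5\int f_\infty(z,v)\,dz$.

We claim that
\be\label{nonconst}
\nabla c\not\equiv0\quad\text{on }\{Q>0\}.
\ee
The pair $t^{-2}F_{0,0}(x/t)$, $t^{-3}(1,x/t)Q(x/t)$ is a locally uniform limit of rescalings of $(F,J)$ in $|x|<t$. So it solves Maxwell's equations there. In particular
\[
\nabla\cdot E_{0,0}=4\pi Q,\qquad\nabla\times B_{0,0}=4\pi\xi Q-2E_{0,0}-(\xi\cdot\nabla)E_{0,0}.
\]
Let $\psi=\xi\cdot E_{0,0}$ and $W=E_{0,0}+\xi\times B_{0,0}-\psi\xi$. The two equations give
\[
\nabla\cdot W=4\pi(1-|\xi|^2)Q-2\psi,\qquad\xi\cdot W=(1-|\xi|^2)\psi.
\]
Since $c=-(1-|\xi|^2)^{1/2}W$, we obtain
\[
\nabla\cdot\big((1-|\xi|^2)^{-3/2}c\big)=-4\pi Q.
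\]
The function $(1-|\xi|^2)^{5/2}Q$ attains a positive maximum in the open ball. If \eqref{nonconst} failed, $c$ would be constant near the maximum point, and there $(1-|\xi|^2)^{5/2}Q=-3\,\xi\cdot c/(4\pi)$. A linear function with a local maximum vanishes identically, which is a contradiction.

For even $n$, we have $\int\rho_{n,n}\,\xi_i^n\,d\xi=\int c_i^nQ\,d\xi$. By \eqref{nonconst}, this is positive for some $i$. Hence $\rho_{n,n}\not\equiv0$.

Finally, $g(t,z,v)=h(t,z-c(\hat v)\log t,v)$, and $h(t)\to f_\infty$ in $\Sc$. This gives the upper bound in \eqref{exact}. Let $a_i(v)=\p_{v_i}[c(\hat v)]$. Since translations in $z$ preserve $L^p$ norms,
\[
\lim_{t\to\infty}\frac{\|\p_{v_i}^kg(t)\|_{L^p}}{(\log t)^k}=\big\|(a_i(v)\cdot\nabla_z)^kf_\infty\big\|_{L^p}.
\]
By \eqref{nonconst}, there are $i$ and $v$ with $a_i(v)\neq0$ and $Q(\hat v)>0$. Then $f_\infty(\cdot,v)$ is a nonzero Schwartz function. Its Fourier transform is not supported in a plane, so $(a_i(v)\cdot\nabla_z)^kf_\infty(\cdot,v)\not\equiv0$. By continuity the limit is positive. This proves (iv).\qed

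\end{document}
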